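\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{A short proof of the bipartite Wagner theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chudnovsky, Kalai, Nevo, Novik, and Seymour proved that $K_{3,3}$ is the only forbidden bipartite minor for planarity of bipartite graphs. We give a short proof of their theorem, in which one observation about paths with two edges replaces the case analysis, and $K_5$ and $K_{3,3}$ are handled together. We also give a short proof of their characterization of bipartite outerplanar graphs.
\end{abstract}

\maketitle

\section{Introduction}
By the theorems of Kuratowski \cite{Kuratowski} and Wagner \cite{Wagner}, the two graphs $K_5$ and $K_{3,3}$ are the only obstructions to planarity, whether one forbids subdivisions or minors. Chudnovsky, Kalai, Nevo, Novik, and Seymour \cite{CKNNS} defined \emph{bipartite minors}, a variant of minors that stays within the class of bipartite graphs, and showed that for this relation $K_{3,3}$ is the only obstruction. Biedl and Vitorino \cite{BV} have since compared bipartite minors with ordinary ones, and proved that they do not well-quasi-order bipartite graphs.

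The only earlier proof of the planarity theorem that we know of is the one in \cite{CKNNS}. It takes a bipartite subdivision of $K_5$ or $K_{3,3}$ and shortens its paths until one of nine graphs is reached. These graphs are then treated one at a time in an appendix, which in the arXiv version lists 28 contractions, each with a cycle certifying that it is allowed.

The purpose of this note is to remove that case analysis. The key observation is that identifying the ends of a path $(u,w,v)$, and then contracting the edge from the new vertex to $w$, amounts to shrinking the whole path to a point. In a subdivision of $K_5$ or $K_{3,3}$, the identification therefore preserves non-planarity whenever two of $u,w,v$ have degree two. So in a smallest non-planar bipartite minor the vertices of degree two are far apart, and parity then shows that there are none.

Several ingredients come from \cite{CKNNS}: the proof that planarity is preserved, the use of Kuratowski's theorem, and the use of subdivided triangles and $4$-cycles to certify contractions. Their shortening step is a special case of the observation above, and other instances of the same contraction occur in their appendix. The property of $K_5$ and $K_{3,3}$ that we use, namely that deleting the ends of an edge leaves a cycle, is familiar from Makarychev's proof of Kuratowski's theorem \cite{Makarychev}.

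Graphs are finite and simple, and each bipartite graph comes with a fixed proper coloring in two colors. In a subdivision of a graph $K$, the vertices of $K$ are the \emph{branch vertices}, all other vertices are \emph{subdividing vertices}, and the path that replaces an edge $xy$ of $K$ is the \emph{thread} of $xy$. Like \cite{CKNNS}, we use Kuratowski's theorem \cite[Theorem 4.4.6]{Diestel}: \emph{a graph is planar if and only if none of its subgraphs is a subdivision of $K_5$ or $K_{3,3}$}. Beyond this, the proof of the planarity theorem needs only the Jordan--Sch\"onflies theorem and the fact that contracting an edge preserves planarity.

In Section 2 we recall the definition of bipartite minors, prove the planarity theorem, and then treat outerplanar graphs.

\section{The bipartite Wagner theorem}
We first recall the terminology of \cite{CKNNS}. To \emph{contract} a vertex $u$ with a vertex $v$ of the same color is to merge them into one vertex, still called $v$, keeping one edge from each parallel pair. A cycle $C$ of a graph $G$ is \emph{peripheral} if it has no chord and $G-V(C)$ has no more components than $G$.

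\begin{defi}[\cite{CKNNS}]
The contraction of $u$ with $v$ is \emph{admissible} if some peripheral cycle contains a path $(u,w,v)$. A \emph{bipartite minor} of a bipartite graph $G$ is any graph $H$ that can be reached from $G$ by a sequence, possibly empty, of vertex deletions, edge deletions, and admissible contractions. In this case we write $H<_b G$.
\end{defi}

The relation $<_b$ is transitive, and bipartite minors are again bipartite. Below, graphs are compared in size by their total number of vertices and edges, which each of the three operations decreases.

\begin{theo}[\cite{CKNNS}]\label{thm:planar}
Let $G$ be a bipartite graph. Then $K_{3,3}<_b G$ if and only if $G$ is not planar.
\end{theo}

\begin{proof}
Since $K_{3,3}$ is not planar and deletions preserve planarity, the ``only if'' part follows once we check that admissible contractions preserve planarity. Let $(u,w,v)$ lie on a peripheral cycle $C$ of a planar graph, and draw the component $F$ containing $C$ on the sphere. The graph $F-V(C)$ is connected or empty, so it lies in one of the two discs bounded by $C$, together with all edges joining it to $C$. As $C$ has no chord, the other disc is a face. Draw a new edge $uv$ in this face and contract it. The result is planar, and the other components are unchanged.

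Conversely, suppose that $G$ is not planar, and let $H$ be a smallest non-planar bipartite minor of $G$. By Kuratowski's theorem and minimality, $H$ is itself a subdivision of a graph $K\in\{K_5,K_{3,3}\}$. We show that $H=K_{3,3}$, using the following evident property of both choices of $K$.

\smallskip\noindent{\bf (0*)}
{\em For every edge $xy$ of $K$, the graph $K-x-y$ is a cycle (a triangle or a $4$-cycle), each of whose vertices is adjacent to $x$ or $y$. Any two edges of $K$ with a common end lie on such a cycle.}

\smallskip\noindent{\bf (1*)}
{\em Every path $(u,w,v)$ of $H$ lies on a peripheral cycle.}

\begin{proof}
The path lies in one thread, or in two threads with a common end. So by (0*) it lies on the subdivision $C$ of a cycle $K-x-y$. Every thread not contained in $C$ has $x$ or $y$ as an end, and meets $C$ at most in its other end. Hence $C$ has no chord, and every vertex outside $C$ is joined to $x$ or $y$ in $H-V(C)$. The thread of $xy$ also avoids $C$, so $H-V(C)$ is connected.
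\end{proof}

\noindent{\bf (2*)}
{\em No path $(u,w,v)$ of $H$ contains two subdividing vertices.}

\begin{proof}
Suppose that one does, and contract $u$ with $v$. By (1*) this is admissible, so the resulting graph is planar by the minimality of $H$. Contracting its edge $wv$ gives another planar graph, which is $H$ with the path $(u,w,v)$ shrunk to a single vertex. But this path contains at most one branch vertex, so shrinking it only shortens threads: either one thread loses two subdividing vertices, or two threads at $w$ lose one each. Our planar graph is therefore a subdivision of $K$, a contradiction.
\end{proof}

By (2*), each edge of $K$ is subdivided at most once, and no two subdivided edges have a common end. Suppose that an edge $xy$ is subdivided, by a vertex $s$. Then no other edge at $x$ or $y$ is subdivided, so by (0*) every vertex of the cycle $K-x-y$ is at distance two from $s$ in $H$. These vertices thus all have the same color, which forces every edge of the cycle to be subdivided. Two of these edges have a common end, a contradiction.

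Hence $H=K$. Since $H$ is bipartite, $H=K_{3,3}$.
\end{proof}

\begin{rem}
Although the proof does not need this, it is easy to see where $K_5$ disappears. If $K=K_5$ and $w$ is a branch vertex, the contraction of $u$ with $v$ in (2*) splits $w$ into two adjacent vertices of degree three. The resulting graph contains a subdivision of $K_{3,3}$.
\end{rem}

We turn to \emph{outerplanar} graphs, that is, graphs whose \emph{cone} (obtained by adding a vertex adjacent to all others) is planar. By a theorem of Chartrand and Harary \cite{CH}, these are exactly the graphs with no subgraph that is a subdivision of $K_4$ or $K_{2,3}$. In \cite{CKNNS} the next result is reduced to nine further cases, which are left to the reader. A smallest bipartite minor again makes them unnecessary.

\begin{theo}[\cite{CKNNS}]\label{thm:outer}
Let $G$ be a bipartite graph. Then $K_{2,3}<_b G$ if and only if $G$ is not outerplanar.
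\end{theo}

\begin{proof}
For the ``only if'' part we follow \cite{CKNNS}. A peripheral cycle of a graph is also peripheral in its cone, and the first paragraph of the proof of Theorem \ref{thm:planar} does not use the coloring. Hence admissible contractions, like deletions, preserve outerplanarity, whereas $K_{2,3}$ is not outerplanar.

Conversely, let $H$ be a smallest non-outerplanar bipartite minor of $G$. Then $H$ is a subdivision of $K_4$ or $K_{2,3}$. A bipartite subdivision of $K_4$ has a subdivided edge, and removing the edges and interior vertices of the opposite thread leaves a smaller subdivision of $K_{2,3}$. So $H$ is a subdivision of $K_{2,3}$: it consists of three internally disjoint paths between two vertices $a$ and $b$, whose lengths $2\le p\le q\le r$ have the same parity. Any two of these paths form a peripheral cycle.

If $p\geq 3$, contracting the neighbors of $a$ on the first two paths gives a smaller subdivision of $K_{2,3}$, with lengths $p-1,q-1,r+1$. If $r\geq 4$, contracting the ends of a subpath $(u,w,v)$ of the third path and deleting $w$ gives a smaller one, with lengths $p,q,r-2$. Thus $p=2$ and $r\le 3$, and by parity $H=K_{2,3}$.
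\end{proof}

\end{document}
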